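\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\title{Completing perfect complexes by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cau}{\operatorname{Cau}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
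\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\bfD{\mathbf D}
\def\bfK{\mathbf K}
\def\bbN{\mathbb N}
\def\bbX{\mathbb X}
\def\bbZ{\mathbb Z}
\def\La{\Lambda}
\def\Si{\Sigma}

\begin{document}

\begin{abstract}
  This note gives a short proof of Krause's theorem that, over a right
  coherent ring, completing the perfect complexes by bounded Cauchy
  sequences yields the bounded derived category with its triangulated
  structure. Truncation to a finite range of degrees produces the
  colimit of such a sequence, and it also shows that colimits of exact
  triangles are exact. Homotopy colimits, phantom morphisms, and
  countable envelopes are not needed, and the coherence condition in
  the definition of the triangles turns out to be superfluous.
\end{abstract}

\maketitle

\section{Introduction}

This note offers an elementary proof of the main theorem of
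\cite{Kr2020}. Let $\La$ be a right coherent ring, so that the
finitely presented $\La$-modules form an abelian category $\mod\La$.
Out of the bounded Cauchy sequences of perfect complexes, Krause
builds a category $\widehat{\bfD^\per(\La)}^b$. Its exact triangles
are defined by sequences of exact triangles whose transition morphisms
are \emph{coherent}, that is, induced by morphisms of short exact
sequences of complexes.

\begin{thm}[Krause]\label{th:main}
  Let $\La$ be a right coherent ring. Then
  $\widehat{\bfD^\per(\La)}^b$ is a triangulated category, each of its
  objects has a colimit in $\bfD^b(\mod\La)$, and
  \[\colim\colon\widehat{\bfD^\per(\La)}^b\lto\bfD^b(\mod\La)\]
  is a triangle equivalence.
\end{thm}

Our proof stays inside $\bfD^b(\mod\La)$. Its main tool is the functor
$\tau=\tau_{\ge -r}\tau_{\le r}$ for large $r$, and we use it twice.
First, $\tau$ makes a bounded Cauchy sequence eventually constant, and
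the constant value is the colimit (Lemma~\ref{le:limit}). Second, a
late term of a sequence of exact triangles maps both to the colimit
triangle and to an exact triangle with the same first morphism.
Applying $\tau$ inverts both maps, so the colimit triangle is exact
(Lemma~\ref{le:exact}). The second argument makes no use of coherent
morphisms. We therefore obtain slightly more than
Theorem~\ref{th:main}: arbitrary transition morphisms define the same
class of triangles (Theorem~\ref{th:precise}).

The proof in \cite{Kr2020} takes a longer route. It forms homotopy
colimits in the unbounded derived category and excludes phantom
morphisms by means of Milnor's exact sequence. For the triangles, it
lifts coherent sequences to the countable envelope of a Frobenius
category. The later accounts \cite{JKS2025,Kr2023} also work with
homotopy colimits or compactly generated categories. This machinery
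yields general results about completions which we do not reprove, but
none of it is required for Theorem~\ref{th:main}.

The closest alternative is Neeman's theory of metric completions
\cite{Ne2018}, which was the first to recover the triangles of
$\bfD^b(\mod\La)$ without an enhancement. He verifies the axioms of a
triangulated category for an abstract completion, and then identifies
it using homotopy colimits. The metric that he uses for this has fewer
Cauchy sequences; it excludes, for example, $(\Si^{-i}\La)_{i\ge 0}$
with zero transition maps when $\La\neq 0$. The survey \cite{Ne2020}
compares the two constructions and points to the additional sequences
of triangles in Krause's setting as a difficulty. We will see that,
over a right coherent ring, the bounded ones produce no additional
triangles.

Several of our ingredients are borrowed. Lemma~\ref{le:fractions} is
\cite[Proposition~2.4]{Kr2020}; we shorten its proof, which rests on
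the usual reindexing of ind-objects \cite[\S8]{GV}.
Lemma~\ref{le:thick} is a variant of \cite[Lemma~5.2]{Kr2020}, and the
proof of Lemma~\ref{le:yoneda} is that of \cite[Lemma~6.1]{Kr2020}
without the detour through phantom morphisms. Truncations of Cauchy
sequences with respect to a t-structure have been used to compute
metric completions by Cummings and Gratz \cite[\S4]{CG2024}; see also
\cite{Ma2025}. Our contribution lies in Lemmas~\ref{le:limit} and
\ref{le:exact}. All five lemmas are proved below, from textbook facts
about derived categories.

A final section, which is not needed for Theorem~\ref{th:main}, carries
the argument over to noetherian schemes.

\section{Morphisms in the completion}

Let $\C$ be an essentially small category. A \emph{sequence} in $\C$
is a diagram $X_0\to X_1\to X_2\to\cdots$, and we regard objects as
constant sequences. Following \cite{Kr2020}, a sequence $X$ is
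\emph{Cauchy} if for each $C\in\C$ all but finitely many of the maps
$\Hom(C,X_i)\to\Hom(C,X_{i+1})$ are bijective. A morphism of sequences
$X\to Y$ is \emph{eventually invertible} if for each $C\in\C$ all but
finitely many of the maps $\Hom(C,X_i)\to\Hom(C,Y_i)$ are bijective.

\begin{defn}
  The \emph{completion} $\widehat\C$ is the localisation of the
  category $\Cau\C$ of Cauchy sequences at the eventually invertible
  morphisms.
\end{defn}

For a sequence $X$ set $\widetilde X=\colim_i\Hom(-,X_i)$. Yoneda's
lemma gives
\begin{equation}\label{eq:yoneda}
  \Hom(\widetilde X,G)=\lim_i G(X_i)
\end{equation}
for any functor $G\colon\C^\op\to\Set$. If $s$ is eventually
invertible, then $\widetilde s$ is invertible, so
$X\mapsto\widetilde X$ is defined on $\widehat\C$.

A Cauchy sequence $Y$ and a strictly increasing map
$f\colon\bbN\to\bbN$ yield a Cauchy sequence $Y_f=(Y_{f(i)})_{i\ge 0}$,
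and the transition maps give an eventually invertible morphism
$\iota_f\colon Y\to Y_f$. By a \emph{fraction} we mean a morphism in
$\widehat\C$ of the form $\iota_f^{-1}\alpha$, where
$\alpha\colon X\to Y_f$ is a morphism of sequences.

\begin{lem}\label{le:fractions}
  Every morphism in $\widehat\C$ is a fraction, and the functor
  $\widehat\C\to\Fun(\C^\op,\Set)$ given by $X\mapsto\widetilde X$ is
  fully faithful.
\end{lem}
\begin{proof}
  Call $f$ \emph{large} for a pair of Cauchy sequences $(X,Y)$ if
  $\Hom(X_i,Y_j)\to\widetilde Y(X_i)$ is bijective whenever
  $j\ge f(i)$. Such maps exist because $Y$ is Cauchy. For large $f$, a
  morphism of sequences $X\to Y_f$ is the same as an element of
  $\lim_i\widetilde Y(X_i)$. Thus \eqref{eq:yoneda} yields a bijection
  \begin{equation}\label{eq:large}
    \Hom_{\Cau\C}(X,Y_f)\iso\Hom(\widetilde X,\widetilde Y),\quad
    \alpha\mapsto\widetilde{\iota_f}^{-1}\widetilde\alpha.
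  \end{equation}
  In a fraction we may replace $f$ by any $g\ge f$, so two fractions
  $X\to Y$ can be written with the same large $f$. Hence the fractions
  $X\to Y$ map bijectively onto $\Hom(\widetilde X,\widetilde Y)$, and
  only the first assertion remains to be shown.

  Morphisms of sequences are fractions. Fractions are closed under
  composition, since $\beta_f\iota_f=\iota_f\beta$ implies
  \[(\iota_g^{-1}\beta)(\iota_f^{-1}\alpha)=\iota_{gf}^{-1}(\beta_f\alpha).\]
  Finally, let $s\colon X\to Y$ be eventually invertible, and choose
  $f$ large for both $(Y,X)$ and $(X,X)$. Let $t\colon Y\to X_f$
  correspond to $\widetilde s^{-1}$ under \eqref{eq:large}. Then $ts$
  and $\iota_f$ both correspond to the identity of $\widetilde X$. So
  they are equal, and $s^{-1}=\iota_f^{-1}t$ is a fraction.
\end{proof}

\section{Convergent sequences of perfect complexes}\label{se:limits}

Fix a right coherent ring $\La$ and set
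\[\C=\bfD^\per(\La)\subseteq\bfD^b(\mod\La)=\D.\]
We use the following standard facts; see \cite[Chapter~10]{We1994} and
\cite[\S1.3]{BBD1982}.
\begin{enumerate}
\item[(D1)] The category $\D$ is triangle equivalent to the homotopy
  category $\bfK^{-,b}(\proj\La)$ of bounded above complexes of
  finitely generated projectives with bounded cohomology. The
  subcategory $\C$ corresponds to the bounded complexes, and it is the
  thick subcategory generated by $\La$.
\item[(D2)] If $M$ has cohomology only in degrees $<n$, and $N$ only
  in degrees $\ge n$, then $\Hom(M,N)=0$.
\item[(D3)] There are truncation functors $\tau_{\le n}$ and
  $\tau_{\ge n}$ on $\D$, which kill the cohomology in degrees $>n$ and
  $<n$, respectively. The natural morphisms $\tau_{\le n}M\to M$ and
  $M\to\tau_{\ge n}M$ induce isomorphisms on cohomology in the
  remaining degrees.
\end{enumerate}

Let $X$ be a Cauchy sequence in $\C$. Since
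$H^n=\Hom(\Si^{-n}\La,-)$, the sequence $(H^nX_i)_{i\ge 0}$ stabilises
for each $n$. One calls $X$ \emph{bounded} if the stable value is zero
for $|n|\gg 0$. The bounded Cauchy sequences form the full subcategory
$\widehat\C^b$ of $\widehat\C$.

We extend the notation $\widetilde X$ and the term `eventually
invertible' to sequences in $\D$, still taking the test objects $C$
from $\C$. In particular, $\widetilde M=\Hom(-,M)|_\C$ for $M\in\D$.

\begin{defn}
  A morphism $X\to Y$ of sequences in $\D$ is an \emph{eventual
  quasi-isomorphism} if for each $n\in\bbZ$ the map
  $H^nX_i\to H^nY_i$ is invertible for $i\gg 0$. A sequence $X$ in $\C$
  \emph{converges} to $M\in\D$ if there is an eventual
  quasi-isomorphism $X\to M$.
\end{defn}

\begin{lem}\label{le:thick}
  An eventual quasi-isomorphism $X\to Y$ is eventually invertible, and
  so induces an isomorphism $\widetilde X\cong\widetilde Y$. In
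  particular, a convergent sequence is a bounded Cauchy sequence.
\end{lem}
\begin{proof}
  Consider the objects $C\in\C$ such that for each $n$ the map
  \[\Hom(\Si^nC,X_i)\lto\Hom(\Si^nC,Y_i)\]
  is bijective for $i\gg 0$. By the five lemma they form a thick
  subcategory. It contains $\La$ and therefore equals $\C$.
\end{proof}

\begin{lem}\label{le:yoneda}
  For each $M\in\D$ some sequence in $\C$ converges to $M$. The functor
  $\D\to\Fun(\C^\op,\Set)$ given by $M\mapsto\widetilde M$ is fully
  faithful.
\end{lem}
\begin{proof}
  View $M$ as an object of $\bfK^{-,b}(\proj\La)$, and let
  $X_i=\sigma_{\ge -i}M$ be the subcomplex formed by the terms of
  degree $\ge -i$. Then $X_i$ is perfect, and the cone of $X_i\to M$
  has cohomology only in degrees $<-i$. So $X$ converges to $M$.
  Moreover, for each $N\in\D$ the map $\Hom(M,N)\to\Hom(X_i,N)$ is
  bijective for $i\gg 0$, by (D2). Thus the composite
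  \[\Hom(M,N)\lto\Hom(\widetilde M,\widetilde N)\iso
    \Hom(\widetilde X,\widetilde N)=\lim_i\Hom(X_i,N)\]
  is bijective, and so is its first factor.
\end{proof}

Now let $X\to M$ be any eventual quasi-isomorphism with $X$ a sequence
in $\C$. The same display shows that $\Hom(M,N)\to\lim_i\Hom(X_i,N)$
is bijective for all $N$. In other words, \emph{$M$ is the colimit of
$X$ in $\D$}.

\begin{lem}\label{le:limit}
  Every bounded Cauchy sequence $X$ in $\C$ converges.
\end{lem}
\begin{proof}
  Choose $r\ge 0$ such that the stable value of $(H^nX_i)_{i\ge 0}$ is
  zero for $|n|>r$, and set $\tau=\tau_{\ge -r}\tau_{\le r}$. The
  cohomology of the sequence $\tau X$ lies in finitely many degrees and
  stabilises in each of them. So $\tau X_i\to\tau X_{i+1}$ is
  invertible for $i\gg 0$. Let $M\in\D$ be the stable value. By the
  choice of $r$, the canonical morphisms
  \[X\xleftarrow{\ e\ }\tau_{\le r}X\xto{\ q\ }M\]
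  are eventual quasi-isomorphisms. Thus $\widetilde e$ is invertible,
  and \eqref{eq:yoneda} provides a morphism of sequences
  $p\colon X\to M$ with $\widetilde p=\widetilde q\,\widetilde e^{-1}$.
  The morphisms $p_ie_i$ and $q_i$ then induce the same map
  $\widetilde{\tau_{\le r}X_i}\to\widetilde M$, so they agree by
  Lemma~\ref{le:yoneda}. From $pe=q$ we conclude that $p$ is an
  eventual quasi-isomorphism.
\end{proof}

\section{Exact triangles}

We keep the notation of \S\ref{se:limits}. A \emph{triangle} is any
diagram of the form $L\to M\to N\to\Si L$. Call a morphism $\phi$ in
$\D$ an \emph{$r$-isomorphism} if $H^n\phi$ is invertible for
$|n|\le r$.

\begin{lem}\label{le:exact}
  Let $L\xto{u}M\xto{v}N\xto{w}\Si L$ be a triangle in $\D$. Suppose
  that for every $r\ge 0$ it receives a morphism from an exact triangle
  such that the three components are $r$-isomorphisms. Then it is exact.
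\end{lem}
\begin{proof}
  Complete $u$ to an exact triangle
  $L\xto{u}M\xto{v'}N'\xto{w'}\Si L$. Choose $r$ such that
  $L,M,N,N',\Si L$ have cohomology only in degrees $|n|\le r$, and set
  $\tau=\tau_{\ge -r}\tau_{\le r}$. This functor inverts
  $r$-isomorphisms. On the objects with cohomology in degrees
  $|n|\le r$ it is naturally isomorphic to the identity, and we
  suppress this isomorphism.

  Take a morphism $(a,b,c)$ from an exact triangle to the given one,
  consisting of $(r+1)$-isomorphisms. The axiom (TR3) provides $c'$
  such that the following diagram commutes.
  \[\begin{tikzcd}
      L\arrow{r}{u}&M\arrow{r}{v}&N\arrow{r}{w}&\Si L\\
      A\arrow{r}\arrow{u}{a}\arrow[swap]{d}{a}&
      B\arrow{r}\arrow{u}{b}\arrow[swap]{d}{b}&
      C\arrow{r}\arrow{u}{c}\arrow[swap]{d}{c'}&
      \Si A\arrow[swap]{u}{\Si a}\arrow{d}{\Si a}\\
      L\arrow{r}{u}&M\arrow{r}{v'}&N'\arrow{r}{w'}&\Si L
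    \end{tikzcd}\]
  The two lower rows are exact, so $c'$ is an $r$-isomorphism by the
  five lemma. Now apply $\tau$ to the whole diagram. The outer rows do
  not change, and all vertical morphisms become invertible. Going from
  top to bottom, we obtain an isomorphism between the outer rows with
  components
  \[\id_L,\quad\id_M,\quad(\tau c')(\tau c)^{-1},\quad\id_{\Si L}.\]
  Hence the top row is exact.
\end{proof}

Observe that $\tau$ enters only as a functor. We do not need it to be
exact or to commute with $\Si$.

\section{The triangle equivalence}

The suspension of $\C$ acts termwise on sequences. It preserves bounded
Cauchy sequences and eventually invertible morphisms, and so does its
inverse. This defines the suspension of $\widehat\C^b$.

\begin{defn}
  A \emph{Cauchy triangle} consists of bounded Cauchy sequences and
  morphisms of sequences $X\to Y\to Z\to\Si X$ such that each
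  \[\eta_i\colon X_i\lto Y_i\lto Z_i\lto\Si X_i\]
  is an exact triangle in $\C$. It is \emph{coherent} if each
  $\eta_i\to\eta_{i+1}$ is induced by a morphism between degreewise
  split short exact sequences of bounded complexes over $\proj\La$.
\end{defn}

Viewed in $\widehat\C^b$, a Cauchy triangle is the colimit of the
$\eta_i$, by Lemma~\ref{le:fractions}. Thus condition (1) below is the
definition of an exact triangle from \cite[Theorem~4.7 and
Remark~4.10]{Kr2020}, and the following result contains
Theorem~\ref{th:main}.

\begin{thm}\label{th:precise}
  Taking colimits in $\D$ defines an equivalence
  $F\colon\widehat\C^b\to\D$, with a canonical isomorphism
  $F\Si\cong\Si F$. For a triangle $\eta$ in $\widehat\C^b$ the
  following are equivalent:
  \begin{enumerate}
  \item $\eta$ is isomorphic to a coherent Cauchy triangle.
  \item $\eta$ is isomorphic to a Cauchy triangle.
  \item $F\eta$ is exact.
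  \end{enumerate}
  These triangles make $\widehat\C^b$ a triangulated category and $F$ a
  triangle equivalence.
\end{thm}
\begin{proof}
  Lemma~\ref{le:limit} gives for each $X\in\widehat\C^b$ an eventual
  quasi-isomorphism $X\to FX$. It exhibits $FX$ as the colimit of $X$
  and identifies $\widetilde X$ with $\widetilde{FX}$. By
  Lemmas~\ref{le:fractions} and \ref{le:yoneda} we have bijections
  \[\Hom_{\widehat\C}(X,Y)\cong\Hom(\widetilde X,\widetilde Y)
    \cong\Hom_\D(FX,FY).\]
  They make $F$ a fully faithful functor, which takes a morphism of
  sequences to the induced morphism of colimits. This functor is
  essentially surjective by Lemmas~\ref{le:thick} and \ref{le:yoneda}.
  The equivalence $\Si$ of $\D$ preserves colimits, and this gives
  $F\Si X\cong\Si FX$. The isomorphism is natural for morphisms of
  sequences, and hence for fractions.

  (1) $\Rightarrow$ (2): Clear.

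  (2) $\Rightarrow$ (3): We may assume that $\eta$ is a Cauchy
  triangle. For any $r$, the canonical morphism $\eta_i\to F\eta$
  consists of $r$-isomorphisms when $i\gg 0$. So Lemma~\ref{le:exact}
  applies.

  (3) $\Rightarrow$ (1): By (D1), the triangle $F\eta$ is isomorphic to
  the one given by a degreewise split exact sequence
  $0\to P\to Q\to R\to 0$ of complexes in $\bfK^{-,b}(\proj\La)$. The
  degreewise split exact sequences
  \[0\lto\sigma_{\ge -i}P\lto\sigma_{\ge -i}Q\lto\sigma_{\ge -i}R\lto 0\]
  and the inclusions between them define a coherent Cauchy triangle
  $\eta'$. Their inclusions into $0\to P\to Q\to R\to 0$ form eventual
  quasi-isomorphisms, so $F\eta'\cong F\eta$. Therefore
  $\eta'\cong\eta$.

  The last assertion follows from (3), by transport of structure along
  $F$.
\end{proof}

\begin{rem}\label{re:model}
  We have defined coherent Cauchy triangles using the standard
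  Frobenius category with stable category $\C$. Any other choice leads
  to the same exact triangles. Indeed, given a morphism $X\to Y$ of
  bounded Cauchy sequences, represent each $X_i\to Y_i$ by an
  admissible monomorphism. The transition squares then lift to
  commutative squares in the Frobenius category, and we take cokernels.
  These form a bounded Cauchy sequence, by the five lemma and the long
  exact cohomology sequence. So $X\to Y$ extends to a coherent Cauchy
  triangle. By Lemma~\ref{le:fractions}, every morphism in
  $\widehat\C^b$ is isomorphic to such a morphism $X\to Y$. Since an
  exact triangle is determined up to isomorphism by its first morphism,
  (3) $\Rightarrow$ (1) now follows from (2) $\Rightarrow$ (3).
\end{rem}

\section{Coherent sheaves}

Let $\bbX$ be a noetherian scheme, and set $\C=\bfD^\per(\bbX)$ and
$\D=\bfD^b(\coh\bbX)$. As in \cite[\S7]{Kr2020}, the stabilisation of
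each sequence $(H^nX_i)_{i\ge 0}$ is now part of the definition of a
bounded Cauchy sequence. The facts (D2) and (D3) remain valid. In place
of (D1) we use two geometric results, which also underlie the proof of
\cite[Theorem~8.2]{Kr2020}.
\begin{enumerate}
\item[(S1)] For each $C\in\C$ there is $r$ such that $\Hom(C,N)=0$
  whenever $N\in\D$ satisfies $H^nN=0$ for $|n|\le r$
  \cite[Section~09M2]{Stacks}.
\item[(S2)] For each $M\in\D$ there are a sequence $X$ in $\C$ and a
  morphism $X\to M$ such that $H^nX_i\to H^nM$ is invertible for all
  $n\ge -i$; see \cite[Lemma~0DJN]{Stacks}, which is based on
  \cite{LN2007}.
\end{enumerate}

\begin{thm}
  Theorem~\ref{th:precise} holds for
  $\bfD^\per(\bbX)\subseteq\bfD^b(\coh\bbX)$, where coherent Cauchy
  triangles are defined by any Frobenius category with stable category
  $\bfD^\per(\bbX)$.
\end{thm}
\begin{proof}
  We have used (D1) in three places. For Lemma~\ref{le:thick}, apply
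  instead (S1) to the cone of $X_i\to Y_i$ and to its desuspension. In
  Lemma~\ref{le:yoneda}, take the sequence from (S2); the cone of
  $X_i\to M$ again has cohomology only in degrees $<-i$. For the
  implication (3) $\Rightarrow$ (1), use the argument of
  Remark~\ref{re:model}. Everything else is unchanged.
\end{proof}

\end{document}
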